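\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\step}{\Rightarrow}
\newcommand{\steps}{\Rightarrow^{*}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\AMO}{\mathsf{AtMostOne}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ol}{\overline}

\title{Automated Reencoding Meets the Implication Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Bounded Variable Addition} (BVA) shrinks a CNF formula by introducing auxiliary variables. Przybocki, Subercaseaux, and Heule characterized the 2-CNF formulas that idealized BVA can construct, in terms of strict polarized rectifier networks. We give a much shorter proof of a characterization that uses only the implication graph and applies to every 2-CNF input. It also shows that their statement needs a correction: every such network can be constructed by BVA, but the converse fails after three BVA steps. We recover the first direction in full and determine exactly when the converse holds. Their $3n-6$ lower bound for the at-most-one constraint relied on the converse, and we give it a short proof as well.
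\end{abstract}

\section{Introduction}

A SAT solver rarely searches the formula it was given. It first rewrites its input, and a basic question about any rewriting rule is which formulas it can reach. \emph{Bounded Variable Addition} (BVA), due to Manthey, Heule, and Biere~\cite{mhb}, is a rule that replaces a grid of clauses by two lists of clauses linked through a fresh variable.

Przybocki, Subercaseaux, and Heule~\cite{psh} recently took up this question for 2-CNF formulas.\footnote{All references to statements and proofs in~\cite{psh} are to the arXiv version of March 2026.} Their main theorem concerns \emph{idealized} BVA, which may apply the rule in any way. It says that the formulas reachable from a \emph{simple} 2-CNF formula are, up to negating auxiliary variables, those described by \emph{strict polarized rectifier networks} (SPRNs). These networks have one vertex per variable, so clauses must be assigned directions and signs. The proof, the only one we know of, manages these choices through a second rewriting system and six lemmas. In this paper, we work in the ordinary implication graph, where there are no choices to make.

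\subsection*{Our Results}

Our main result is the following characterization. Its proof is self-contained and takes about a page.

\begin{theorem}[Informal]\label{thm:main-informal}
Idealized BVA can turn a 2-CNF formula $\varphi$ into $\psi$ if and only if each implication of $\varphi$ is represented in $\psi$ by exactly one chain through auxiliary literals, no other chain joins two original literals, and every auxiliary variable is used.
\end{theorem}

\noindent
There is no simplicity hypothesis, and no variables need to be negated. The statement also differs from that of~\cite{psh} for a more serious reason: \emph{the ``only if'' direction of that theorem is false as printed} (Example~\ref{ex:counter}). We prove all of it that is true.

\begin{theorem}[Informal]\label{thm:sprn-informal}
For a simple input, the formulas described by SPRNs are exactly those that idealized BVA can construct and that, after negating some auxiliary variables, are Horn and have no clause with two negative auxiliary literals.
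\end{theorem}

\noindent
The last condition is treated as automatic in~\cite{psh}. It is not, and BVA can use fewer clauses than every SPRN (Proposition~\ref{prop:gap}). Lower bounds for SPRNs therefore do not transfer to BVA. Nevertheless, the lower bound that~\cite{psh} obtained by this transfer is correct.

\begin{theorem}[Informal]\label{thm:amo-informal}
Every reencoding of the pairwise at-most-one constraint on $n$ variables by idealized BVA has at least $3n-6$ clauses.
\end{theorem}

\noindent
The upper bounds of~\cite{psh} are unaffected, and Section~\ref{sec:general} derives them without any characterization.

\subparagraph*{Proofs.} The three results above are proved in the main text. Two side results are proved in the appendix.

\section{Preliminaries}

\subsection{Notation and Terminology}

A \emph{2-CNF formula} is a finite set of clauses, each consisting of two literals on distinct variables. We write $|\psi|$ for the number of clauses of $\psi$ and $\Var(\psi)$ for its set of variables. The \emph{implication graph}~\cite{apt} of $\psi$ has the literals as vertices, and an arc $a\to b$ whenever $(\ol a\lor b)\in\psi$. Thus, $a\to b$ is an arc exactly when $\ol b\to\ol a$ is, and the in-degree of a literal is the number of clauses containing it.

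\subsection{BVA on 2-CNF Formulas}

We use the 2-CNF form of BVA studied in~\cite{psh}. For sets of literals $\C$ and $\D$, let $\C\bowtie\D:=\{(c\lor d)\mid c\in\C,\ d\in\D\}$.

\begin{definition}[BVA Step]
Let $\chi$ be a 2-CNF formula, let $\C,\D$ be nonempty sets of literals with $\C\bowtie\D\subseteq\chi$, and let $y\notin\Var(\chi)$. We write $\chi\step\psi$ for
\[
\psi:=\bigl(\chi\setminus(\C\bowtie\D)\bigr)\cup\{(c\lor y)\mid c\in\C\}\cup\{(\ol y\lor d)\mid d\in\D\}.
\]
\emph{Idealized BVA} is the reflexive transitive closure $\steps$ of this relation.
\end{definition}

\noindent
Since $\chi$ is 2-CNF, the sets $\C$ and $\D$ share no variable. Also, $\Var(\psi)=\Var(\chi)\cup\{y\}$.

\section{BVA in Terms of the Implication Graph}\label{sec:char}

Representing a relation by paths through extra vertices goes back to Lupanov's rectifier networks~\cite{lupanov}; see~\cite{js} for the variant with unique paths, and~\cite{fm} for replacing bicliques by stars. From~\cite{psh} we take the notion of strictness, and the plan of following walks through a step and undoing steps one variable at a time. Undoing a step is Davis--Putnam elimination~\cite{dp}. Our contribution is to carry out this plan on literals, which removes the need for the surrounding machinery.

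\subsection{The Characterization}

Fix a 2-CNF formula $\varphi$. Its variables and their literals are called \emph{base}, and all others are \emph{auxiliary}. A \emph{chain} in a 2-CNF formula $\psi$ is a walk in its implication graph that has at least one arc and whose interior literals are all auxiliary. We write $a\leadsto b$ for a chain from $a$ to $b$, and call it \emph{valid} if $a$ and $b$ are base. Reversing it and negating its literals gives its \emph{mirror} $\ol b\leadsto\ol a$. Chains that meet at an auxiliary literal can be concatenated.

\begin{definition}[Strict Realization]
A 2-CNF formula $\psi$ \emph{strictly realizes} $\varphi$ if:
\begin{enumerate}
\item[(S1)] for all base literals $a,b$, possibly on the same variable, the number of chains from $a$ to $b$ in $\psi$ is $1$ if $(\ol a\lor b)\in\varphi$, and $0$ otherwise;
\item[(S2)] every auxiliary variable of $\psi$ occurs on a valid chain.
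\end{enumerate}
\end{definition}

\noindent
By mirroring, (S2) puts both literals of each auxiliary variable on valid chains. Hence, under (S2), \emph{every chain extends to a valid chain}.

\begin{theorem}[Formal version of Theorem~\ref{thm:main-informal}]\label{thm:main}
For all 2-CNF formulas $\varphi$ and $\psi$, we have $\varphi\steps\psi$ if and only if $\psi$ strictly realizes $\varphi$.
\end{theorem}

We show that a step preserves strictness in both directions, and that strictness allows a step to be undone.

\begin{lemma}\label{lem:invariant}
If $\chi\step\psi$ introduces an auxiliary variable $y$, then $\chi$ strictly realizes $\varphi$ if and only if $\psi$ does.
\end{lemma}
\begin{proof}
For $c\in\C$ and $d\in\D$, the step deletes the arcs $\ol c\to d$ and $\ol d\to c$, and creates the detours $\ol c\to y\to d$ and $\ol d\to\ol y\to c$. These are all the two-arc walks with middle literal $y$ or $\ol y$, and each deleted arc has exactly one detour because $\C\cap\D=\emptyset$. So replacing deleted arcs by their detours is a bijection between the valid chains of $\chi$ and those of $\psi$, and it only inserts copies of $y$ and $\ol y$. Thus (S1) holds for both formulas or for neither, and so does (S2) for each variable other than $y$. Finally, if $\chi$ satisfies (S2), then a deleted arc extends to a valid chain, whose image contains $y$ or $\ol y$.
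\end{proof}

\begin{lemma}\label{lem:unique}
If $\psi$ strictly realizes $\varphi$, then there is at most one chain from any literal $a$ to any literal $b$, and there is none if $b\in\{a,\ol a\}$.
\end{lemma}
\begin{proof}
Two chains $a\leadsto b$, extended in the same way, would be two valid chains with the same ends. A chain $a\leadsto a$ violates (S1) if $a$ is base, and otherwise traversing it twice gives a second such chain. A chain $a\leadsto\ol a$ violates (S1) if $a$ is base. Otherwise, a chain $u\leadsto a$ with $u$ base and its mirror extend it to $u\leadsto a\leadsto\ol a\leadsto\ol u$, again violating (S1).
\end{proof}

\begin{lemma}\label{lem:undo}
If $\psi$ strictly realizes $\varphi$ and $y$ is an auxiliary variable of $\psi$, then some step $\chi\step\psi$ introduces $y$.
\end{lemma}
\begin{proof}
The sets $\C:=\{c\mid(c\lor y)\in\psi\}$ and $\D:=\{d\mid(\ol y\lor d)\in\psi\}$ are nonempty by (S2). For $c\in\C$ and $d\in\D$, we have the chain $\ol c\to y\to d$. By Lemma~\ref{lem:unique}, $c$ and $d$ are on distinct variables and $(c\lor d)\notin\psi$. So replacing the clauses that contain $y$ or $\ol y$ by $\C\bowtie\D$ gives a 2-CNF formula $\chi$, and the step on $\C,\D$ turns $\chi$ back into $\psi$.
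\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Without auxiliary variables, chains are just arcs, so $\varphi$ is the only strict realization of $\varphi$ that has no auxiliary variable. By Lemma~\ref{lem:invariant}, every formula derived from $\varphi$ is a strict realization. Conversely, if a strict realization $\psi$ has an auxiliary variable, then Lemmas~\ref{lem:undo} and~\ref{lem:invariant} give a strict realization $\chi$ with one fewer, such that $\chi\step\psi$. By induction, $\varphi\steps\chi\step\psi$.
\end{proof}

\subsection{Strict Polarized Rectifier Networks}

We now translate into the language of~\cite{psh}. There, $\varphi$ is \emph{simple} if it is Horn, no two of its clauses are on the same pair of variables, and its implication graph is acyclic. A \emph{polarized rectifier network} $\R$ is a loopless digraph on the base variables and some auxiliary variables, in which every edge entering a base variable has a sign. Its formula $F_\R$ contains $(\ol u\lor\ol v)$ for each edge $(u,v)$ with sign $-$, and $(\ol u\lor v)$ for each other edge $(u,v)$.

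A \emph{valid walk} in $\R$ has at least one edge and runs from a base variable $u$ to a base variable $v$ through auxiliary variables. We say that it \emph{represents} $(\ol u\lor\ol v)$ or $(\ol u\lor v)$ according to whether its last edge has sign $-$ or $+$. For simple $\varphi$, the definition in~\cite{psh} of an \emph{SPRN realizing the diagram $G_\varphi$} amounts to the following:
\begin{enumerate}
\item[(R1)] every valid walk represents a clause of $\varphi$, and every clause of $\varphi$ is represented exactly once;
\item[(R2)] every auxiliary vertex lies on a valid walk.
\end{enumerate}
(The orientation that~\cite{psh} chooses for a clause $(\ol u\lor\ol v)$ is the direction of its walk.) Write $\psi\cong\psi'$ if the two formulas differ by negating some auxiliary variables. The BVA Characterization theorem of~\cite{psh} asserts, for simple $\varphi$, that $\varphi\steps\psi$ if and only if $\psi\cong F_\R$ for some SPRN $\R$ realizing $G_\varphi$.

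Call a formula \emph{oriented} if every clause has a negative literal and no clause has two negative auxiliary literals. Every $F_\R$ is oriented.

\begin{example}\label{ex:counter}
Let $X_1,X_2,X_3$ be disjoint sets of $k\ge3$ variables each, and let $\ol{X_i}$ be the set of negations of the variables in $X_i$. Let $\varphi_k$ consist of the clauses $(\ol u\lor\ol v)$ with $u$ and $v$ in different sets. This formula is simple. Introduce $y_1,y_2,y_3$ by the steps
\[
(\C,\D)=\bigl(\ol{X_1},\ \ol{X_2}\cup\ol{X_3}\bigr),\qquad
\bigl(\ol{X_2},\ \{\ol{y_1}\}\cup\ol{X_3}\bigr),\qquad
\bigl(\ol{X_3},\ \{\ol{y_1},\ol{y_2}\}\bigr).
\]
Each step reduces the number of clauses, and the result is
\[
\psi_k=(\ol{y_1}\lor\ol{y_2})\land(\ol{y_1}\lor\ol{y_3})\land(\ol{y_2}\lor\ol{y_3})\land\bigwedge_{i=1}^{3}\ \bigwedge_{u\in X_i}(\ol u\lor y_i).
\]
Whichever of $y_1,y_2,y_3$ we negate, two of them are treated alike, so their common clause has two positive or two negative auxiliary literals. Hence $\psi_k\not\cong F_\R$ for every network $\R$, although $\varphi_k\steps\psi_k$.
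\end{example}

The proof in~\cite{psh} assumes that the clauses replaced in a step form a biclique whose edges all point the same way, and this cannot always be arranged. Orientability turns out to be the only obstruction.

\begin{corollary}[Formal version of Theorem~\ref{thm:sprn-informal}]\label{cor:sprn}
Let $\varphi$ and $\psi$ be 2-CNF formulas, with $\varphi$ simple. There is an SPRN $\R$ realizing $G_\varphi$ with $F_\R\cong\psi$ if and only if $\varphi\steps\psi$ and $\psi\cong\psi'$ for some oriented $\psi'$.
\end{corollary}
\begin{proof}
Every oriented formula is $F_\R$ for a network with one edge per clause and no isolated auxiliary vertex: direct each mixed clause toward its positive literal, and each negative clause toward a base variable. An SPRN is also such a network, since two edges can give the same clause only if they join the same two base variables, which (R1) forbids. Negating auxiliary variables preserves (S1) and (S2). So, by Theorem~\ref{thm:main}, it suffices to show that such a network $\R$ satisfies (R1) and (R2) exactly when $F_\R$ satisfies (S1) and (S2).

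Each edge $(u,v)$ gives a \emph{forward} arc, $u\to v$ or $u\to\ol v$, and the mirror of that arc. The auxiliary literals on forward arcs are positive, and those on mirror arcs are negative. Hence a valid chain has only forward arcs or only mirror arcs. Chains of the first kind are the valid walks of $\R$, with the last vertex negated when the sign is $-$, and those of the second kind are their mirrors. So valid walks representing $(\ol a\lor b)$ correspond bijectively to mirror pairs of valid chains $a\leadsto b$ and $\ol b\leadsto\ol a$, through the same variables. This turns (R1) into (S1) and (R2) into (S2).
\end{proof}

The printed theorem cannot be rescued by comparing only sizes. For $k\ge5$, the $3k+3$ clauses of $\psi_k$ beat every SPRN:

\begin{proposition}\label{prop:gap}
Every SPRN realizing $G_{\varphi_k}$ has at least $4k-1$ edges.
\end{proposition}

\section{Encodings for General 2-CNF Formulas}\label{sec:general}

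The worst-case upper bounds of~\cite{psh} use only the true direction of their theorem, and the matching lower bounds are counting arguments that use neither direction. In fact, the upper bounds need no characterization at all.

\begin{theorem}[\cite{psh}]\label{thm:upper}
For every 2-CNF formula $\varphi$ on $n$ variables, there is a $\psi$ with $\varphi\steps\psi$ and $|\psi|\le(\gamma+o(1))\,n^2/\lg n$. Here $\gamma=1$ in general, $\gamma=\lg(3)/4$ if $\varphi$ is simple, and $\gamma=1/4$ if $\varphi$ is monotone.
\end{theorem}

\noindent
Appendix~\ref{app:upper} proves all three cases at once, with two rounds of BVA steps. The construction is Nechiporuk's~\cite{nechiporuk}, as adapted in~\cite{psh}; we only shorten the presentation.

\section{Encodings for \textsf{AtMostOne}}

Let $\AMO_n$ consist of the clauses $(\ol u\lor\ol v)$ for all pairs of distinct variables $u,v$ from a set of $n$ variables.

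\begin{theorem}[Formal version of Theorem~\ref{thm:amo-informal}]\label{thm:amo}
If $\AMO_n\steps\psi$, then $|\psi|\ge3n-6$.
\end{theorem}

\noindent
In particular, BVA cannot construct Chen's product encoding~\cite{chen}, which has $2n+o(n)$ clauses, for large $n$. As in~\cite{ksv,psh}, we remove one base variable and save three clauses. We choose it next to a source of the auxiliary part of the graph, which avoids a case analysis.

\begin{lemma}\label{lem:shrink}
If $\psi$ satisfies \textup{(S1)} for $\varphi$, then $\varphi$ has a strict realization with at most $|\psi|$ clauses. If some auxiliary literal occurs in exactly one clause of $\psi$, then it has one with at most $|\psi|-1$ clauses.
\end{lemma}
\begin{proof}
If (S2) fails, delete the clauses containing a variable that violates it. This removes at least one clause and no valid chain. If (S2) holds, only the second claim needs proof. Undo the variable of that literal by Lemmas~\ref{lem:undo} and~\ref{lem:invariant}. Since $|\C|=1$ or $|\D|=1$, the size changes by $|\C||\D|-|\C|-|\D|=-1$.
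\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amo}]
By Theorem~\ref{thm:main}, we may argue about strict realizations. Let $\psi$ be a counterexample with the fewest clauses, over all $n$. It has an auxiliary variable, because $\binom n2\ge3n-6$. By Lemma~\ref{lem:shrink}, every auxiliary literal has in-degree at least $2$. Hence $|\psi|\ge4$ and $n\ge4$.

There is one valid chain $u\leadsto\ol v$ for each ordered pair of distinct base variables, and no other. Since arcs extend to valid chains, base variables occur only negatively in clauses. Deleting the clauses that contain a base literal $\ol x$ leaves a formula satisfying (S1) for $\AMO_{n-1}$. By Lemma~\ref{lem:shrink} and minimality, every base variable $x$ therefore has out-degree at most $2$.

By Lemma~\ref{lem:unique}, the auxiliary literals span no cycle, so one of them, $a$, has only base variables as in-neighbors. Let $x$ and $x'$ be two of these. The chain $x\leadsto\ol{x'}$ avoids $a$, since otherwise $x'\to a\leadsto\ol{x'}$. So it begins with the only other arc $x\to b$ leaving $x$.

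We claim that $b=\ol{x'}$. If not, $b$ is auxiliary and $b\leadsto\ol{x'}$. Extending a second arc into $b$ backward gives a chain $u\leadsto b$ from a base variable $u$, and $u\ne x$ by Lemma~\ref{lem:unique}. The chain $x\leadsto\ol u$ avoids $b$, since otherwise $u\leadsto b\leadsto\ol u$. Hence $a\leadsto\ol u$. Now consider the chains
\[
x'\to a\leadsto\ol u\qquad\text{and}\qquad x'\leadsto\ol b\leadsto\ol u,
\]
the second being the mirror of $u\leadsto b\leadsto\ol{x'}$. They coincide by (S1), so $a=\ol b$ or $a\leadsto\ol b$. Together with the arcs $x\to a$ and $\ol b\to\ol x$, this gives a chain $x\leadsto\ol x$, a contradiction.

Thus $b=\ol{x'}$. Since $b$ does not depend on the choice of $x'$, the only in-neighbors of $a$ are $x$ and $x'$. Deleting the two clauses that contain $\ol x$ therefore leaves $a$ in exactly one clause. By Lemma~\ref{lem:shrink}, $\AMO_{n-1}$ has a strict realization with at most $|\psi|-3<3(n-1)-6$ clauses, contradicting minimality.
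\end{proof}

\section{Discussion}

A BVA step treats a variable and its negation symmetrically, and so does the implication graph. An SPRN keeps only one chain from each mirror pair. Making that choice coherently is what complicates the earlier argument, and Example~\ref{ex:counter} shows that it can be impossible. Once both chains are kept, the characterization reduces to the fact that a step reroutes chains without creating or destroying any.

\subparagraph*{Future directions.} Proposition~\ref{prop:gap} separates the smallest SPRN from the smallest BVA encoding by a factor of $4/3-o(1)$, and it would be interesting to find the largest possible factor. For wider clauses, one could ask whether unique resolution derivations can take the place of unique chains.

\appendix

\section{Proofs from Section~\ref{sec:char}}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Any two base vertices in different sets $X_i$ are joined by a valid walk. So the base vertices with no incoming edge all lie in one set, and so do those with no outgoing edge. Hence every vertex of some set, say $X_3$, has an edge of each kind. By (R1), no edge lies inside $X_3$, so at least $2k$ edges meet $X_3$. The valid walks between $X_1$ and $X_2$ avoid $X_3$, and together they form a weakly connected graph on at least $2k$ vertices. They supply at least $2k-1$ further edges.
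\end{proof}

\section{Proofs from Section~\ref{sec:general}}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Order the variables, and write each clause as $(\ell\lor d)$ with the variable of $\ell$ first. Suppose that each variable supplies at most $s$ such literals $\ell$, and that for each variable $v$ the set $\{d\in\{v,\ol v\}\mid(\ell\lor d)\in\varphi\}$ takes at most $t$ values as $\ell$ ranges over the literals of earlier variables. We can take $(s,t)=(2,4)$ in general, and $(1,2)$ if $\varphi$ is monotone. If $\varphi$ is simple, order the variables so that $u$ precedes $v$ whenever $(\ol u\lor v)\in\varphi$. Then $\ell$ is always negative, and we can take $(1,3)$. In each case $\gamma=s\lg(t)/4$.

Cut the order into groups of $r:=\lfloor\log_t(n/\lg^3n)\rfloor$ consecutive variables, the last possibly shorter. Only $O(nr)$ clauses lie within a group. For each group $P$ and each nonempty set $\D$ of literals over $P$, let $\C$ be the set of literals $\ell$ from earlier groups whose clauses with $P$ are exactly $\{\ell\}\bowtie\D$. If $\C\ne\emptyset$, apply the step on $\C,\D$. These steps replace disjoint sets of clauses, which cover all clauses between groups. They introduce a set $Y$ of at most $\lceil n/r\rceil t^r=O(n^2/\lg^4n)$ variables, $O(r|Y|)$ clauses $(\ol y\lor d)$, and $M$ clauses $(\ell\lor y)$, where
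\[
M\le sr\binom{\lceil n/r\rceil}{2}=\Bigl(\frac s2+o(1)\Bigr)\frac{n^2}{r}.
\]

Next, split the base literals into $O(\lg^2n)$ blocks of size $O(n/\lg^2n)$. Visit each of the $O(n^2/\lg^2n)$ pairs $\C=\{\ell,\ell'\}$ that lie within a block. Let $\D$ be the set of $y\in Y$ for which both $(\ell\lor y)$ and $(\ell'\lor y)$ are still present, and apply the step on $\C,\D$ if $\D\ne\emptyset$. This trades $2|\D|$ of the $M$ clauses for $|\D|+2$ new ones. At the end, each $y\in Y$ keeps at most one of the $M$ clauses per block, so $O(|Y|\lg^2n)=O(n^2/\lg^2n)$ of them survive. The total number of clauses is at most
\[
\frac M2+O\Bigl(\frac{n^2}{\lg^2n}\Bigr)\le\Bigl(\frac{s\lg t}{4}+o(1)\Bigr)\frac{n^2}{\lg n}.\qedhere
\]
\end{proof}

\end{document}
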